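\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lk}{\ell k}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Av}{Av}

\title{Non-Semisimple Invariants as Limits of BPS $q$-Series:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

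\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Costantino, Gukov and Putrov which,
under hypotheses on a surgery link, expresses the non-semisimple invariant
$\N_r(M,\omega)$ of a 3-manifold as a radial limit of $q$-series. The theorem
is reduced to one identity for the sum of a monomial over the Kirby color, and
this identity is derived from Poisson summation. At odd level, the double sum in
the coefficients comes out in one step from a binary quadratic form of
discriminant $\pm r$. The same identity covers manifolds with $b_1>0$, where it
corrects a sign, and quickly gives the radial limit theorem for plumbings.
\end{abstract}

\noindent\emph{Key words:} 3-manifold invariants; $q$-series; Gauss sums

\noindent\emph{2020 Mathematics Subject Classification:} 57K16; 11L05

{\small\tableofcontents}

\section{Introduction and summary}

Our aim is to explain, as directly as we can, why two kinds of quantum
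$\mathfrak{sl}_2$ invariants of a closed 3-manifold $M$ are related. The first
are the numbers $\N_r(M,\omega)$ of Costantino, Geer and
Patureau-Mirand~\cite{CGPM}. They depend on a level $r\geq2$ not divisible by~$4$
and on a non-integral class $\omega\in H^1(M;\C/2\Z)$. The second are the series
$\widehat Z_\fs(M;q)$ of Gukov, Pei, Putrov and Vafa~\cite{GPPV,GM}, indexed by
spin$^c$ structures. Each is computed from an invariant of a surgery link $L$.
The main theorem of Costantino, Gukov and Putrov~\cite[Theorems~1.3
and~4.18]{CGP} says that the expected relation between the two link invariants
survives surgery.

\begin{Theorem}[short form of Theorem~\ref{thm:main}]\label{thm:intro}
Let $M$ be a rational homology sphere presented by a framed link $L$. Suppose
that a series $W_L$ satisfies the hypotheses of \cite[Theorem~4.18]{CGP}, and
let $W_\fs(M;q)$ be obtained from it by the surgery formula. Then
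\begin{equation}\label{eq:main}
 \N_r(M,\omega)=\CT(M,[\omega])\lim_{q\to {\rm e}^{2\pi\ii/r}}
 \sum_{b\in H_1(M;\Z)}C_b\,W_{\fs(b,s)}(M;q).
\end{equation}
Here $\CT$ is the Reidemeister torsion, $s$ is any spin structure, and the $C_b$
are the Gauss sums \eqref{eq:Ceven}, \eqref{eq:Codd}. If $W_L$ is the
Gukov--Manolescu series $F_L$, then $W_\fs=\widehat Z_\fs$.
\end{Theorem}

The proof below has one computational step, Proposition~\ref{prop:key}, which
evaluates the surgery sum for $\N_r$ on a single monomial. Two devices make it
short.

First, we write Gauss sums as \emph{mean values} over a whole lattice.
Reciprocity then holds for every nondegenerate rational quadratic form, with no
parity or divisibility conditions, and is proved in a few lines
(Lemma~\ref{lem:mean}).

Second, at odd level $r\equiv\eta=\pm1\pmod 4$ we average over a \emph{redundant
variable}. This leaves the sum unchanged, but replaces the form $n^2/r$ by a
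binary form whose dual is
\begin{equation}\label{eq:binary}
 -\tfrac{r-\eta}{4}\,a^2+\eta\,af+\eta\,f^2 .
\end{equation}
This integral form has discriminant $\eta r$, and its tensor product with the
linking form is exactly the quadratic part of the exponent in $C_b$. So the
double sum over $(a,f)$, which distinguishes odd from even levels in~\cite{CGP},
is a single Gauss sum and appears all at once.

The two proofs compare as follows.
\begin{center}\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{2.7cm}|p{6.3cm}|p{4.8cm}}
\hline
 & Proof in \cite{CGP} & Proof given here\\
\hline
Reciprocity & quoted from \cite{DT,Jeffrey} & proved\\
Odd level & two successive reciprocity transformations with a splitting of the
sum between them, once for each residue of $r$ & one transformation, for both
residues\\
From monomials to series & two operators $\mathfrak G_\omega$,
$\mathfrak L_\omega$, their compatibility rules, and the proof of an auxiliary
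quotient formula & one formula, \eqref{eq:limit}\\
Phase at odd level & computed for trees & computed for every link\\
\hline
\end{tabular}
\end{center}

The last row needs a comment. For a general linking matrix the formula of
\cite[Proposition~4.13]{CGP} holds only up to a sign, because its derivation in
\cite[Section~3.3]{CGP} uses that a tree has one edge fewer than it has vertices.
We compute this sign, and check in Lemma~\ref{lem:parity} that the hypotheses make
it trivial. Theorem~\ref{thm:intro} therefore holds with the published
coefficients. For $b_1>0$ a sign does remain.

\begin{Theorem}[short form of Theorem~\ref{thm:b1}]
Under the hypotheses of \cite[Theorem~4.26]{CGP}, its conclusion holds after the
right-hand side is multiplied by $(-1)^{rb_1(M)}$.
\end{Theorem}

The statements, the regularization and the plan of comparing the two surgery
formulas monomial by monomial all belong to~\cite{CGP}. Completing the square in
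a surgery sum is the Laplace transform method of Beliakova, Blanchet and
Le~\cite{BBL}. Lemma~\ref{lem:mean} is a form of the classical reciprocity law of
Cauchy, Dirichlet, Kronecker and Krazer. Its derivation from a degenerating theta
function is also classical; see \cite{Jeffrey} and \cite[Appendix]{HT}. Some input
of this kind is to be expected, since for $r=2$ Proposition~\ref{prop:key}
amounts to van der Blij's formula for the signature modulo~$8$. Reciprocity for
tensor products of lattices is due to Deloup and
Turaev~\cite{Deloup,Turaev98,DT}. What we add is the observation that the
odd-level coefficients come from the form~\eqref{eq:binary}, and the shorter
proof that results.

Later work retains the original calculation. It is adapted to
$\mathfrak{osp}(1|2)$ in~\cite{CHRY}. Misteg{\aa}rd and Murakami~\cite{MM} combine
it with steepest descent, or with Euler--Maclaurin summation, to
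prove~\eqref{eq:main} for negative definite plumbings with no assumption on the
limits. They also obtain a full asymptotic expansion. Their radial limit formula
follows from Proposition~\ref{prop:key} by a summation by parts.

Section~\ref{sec:prelim} collects the definitions and hypotheses, and
Section~\ref{sec:relation} contains the proof. Appendix~\ref{app:plumb}, on which
nothing else depends, treats plumbings. From~\cite{CGP} we take only definitions
and normalizations.

\section{Preliminaries}\label{sec:prelim}

We write $\e(u)={\rm e}^{2\pi\ii u}$, and $S[n]=n^TSn$ for a symmetric matrix
$S$. The level $r\geq 2$ is not divisible by~$4$. If it is odd, $\eta=\pm1$ is its
residue modulo~$4$. We put $\xi^u=\e(u/2r)$ and $\zeta^u=\e(u/r)$. Exponentials of
vectors are taken coordinatewise. For $x=(x_1,\dots,x_V)$ we set
\[
 x^\ell=\prod_I x_I^{\ell_I},\qquad D(x)=\prod_I\big(x_I-x_I^{-1}\big).
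\]

\subsection{Surgery data}\label{sec:surgery}

Let $M$ be the result of surgery on a framed oriented link $L\subset S^3$ with
$V$ components. Its linking matrix $B$ has $b_+$ positive and $b_-$ negative
eigenvalues. Put
\[
 \sigma=b_+-b_-,\qquad E=\sum_{I<J}B_{IJ},\qquad \varepsilon=(1,\dots,1).
\]
Until Section~\ref{sec:b1} we assume $\det B\neq0$. Then
$H=H_1(M;\Z)=\Z^V/B\Z^V$ has order $|\det B|$.

We use the standard descriptions of the structures on $M$; see~\cite{DM,KM}. A
spin structure is represented by $s\in\Z^V$ with $(Bs)_I\equiv B_{II}\pmod 2$ for
all $I$, and we fix one. The spin$^c$ structures are then the classes
$\fs(b,s)=2b+Bs$ modulo $2B\Z^V$, for $b\in H$. The linking form, its quadratic
refinement and the Rokhlin invariant $R=R(M,s)$ satisfy
\[
 \lk(a,b)=a^TB^{-1}b \bmod 1,\qquad q_s(a)=B^{-1}[a]+s^Ta\bmod 2,\qquad
 R\equiv\sigma-B[s]\pmod 4 .
\]
The class $\omega$ is given by $\omega(a)=\mu^Ta\bmod 2$, where $\mu\in\C^V$ and
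$B\mu\in2\Z^V$. In particular $\mu$ is rational when $\det B\ne0$. We keep the
standing assumption of \cite[Section~2.4]{CGP} that no $\mu_I$ is an integer, so
that the surgery formula for $\N_r$ applies. Every non-integral $\omega$ has such a
presentation~\cite{CGPM}.

The coefficients in~\eqref{eq:main}, denoted $C^r_{\omega,b}$ in~\cite{CGP}, are
\begin{equation}\label{eq:Ceven}
 C_b=\frac1{|H|^{1/2}}\sum_{a\in H}
 \e\Big(-\frac r4\,q_s(a)-\lk(a,b)-\frac{\omega(a)}2\Big)
\end{equation}
for even $r$, and for odd $r$ they are
\begin{equation}\label{eq:Codd}
 C_b=-\frac{\ii^{-\eta R}}{|H|}\sum_{a,f\in H}
 \e\Big(-\frac{r-\eta}4\lk(a,a)+\eta\,\lk(a,f)+\eta\,\lk(f,f)
 -\lk(a,b)-\frac{\omega(a)}2\Big).
\end{equation}

\subsection{$\N_r$ invariants and torsion}

Let $\N_r(L_\alpha)$ be the invariant of $L$ colored by
$\alpha\in(\C\setminus\Z)^V$, normalized as in \cite[Section~2.4]{CGP}, and put
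\[
 P_r(\alpha)=\xi^{-\frac12(B[\alpha]-(r-1)^2\Tr B)}\,\N_r(L_\alpha).
\]
The Kirby color is supported on
\[
 \CK=\mu+\{1-r,3-r,\dots,r-1\}^V .
\]
For every $\alpha\in\CK$, the point $\xi^{r\alpha}$ equals
$z:=(-1)^{r-1}{\rm e}^{\pi\ii\mu}$, and $D(z)\ne0$. The definition of the
3-manifold invariant~\cite{CGPM} reads
\begin{equation}\label{eq:N}
 \N_r(M,\omega)=\sum_{\alpha\in\CK}w(\alpha)\frac{D(\xi^\alpha)}{D(z)}P_r(\alpha),
 \qquad
 w(\alpha)=\frac{\xi^{\frac12(B[\alpha]-(r-1)^2\Tr B)}}{\Delta_+^{b_+}\Delta_-^{b_-}}.
\end{equation}
Here $\Delta_+=\overline{\Delta_-}$, and $\Delta_-$ is $\xi^{3/2}r^{1/2}$ times
$\ii$, $1-\ii$, $-1$ for $r\equiv1,2,3\pmod4$ respectively. Since
$\xi^{-(r-1)^2/2}=\ii^{2-r}\zeta^{-1/4}$, we have
\begin{equation}\label{eq:w}
 w(\alpha)=A\,\zeta^{(3\sigma-\Tr B+B[\alpha])/4},\qquad
 A=\begin{cases}
 (2r)^{-(b_++b_-)/2}\,\e(-\sigma/8),& r\text{ even},\\[1mm]
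 r^{-(b_++b_-)/2}\,\e\big((3-\eta)\sigma/8\big)\,\ii^{\eta\Tr B},& r\text{ odd}.
 \end{cases}
\end{equation}

The Alexander--Conway function $\nabla_L\in\Q(x)$ satisfies
$\nabla_L(-x)=(-1)^V\nabla_L(x)$, as does $D$. Turaev's surgery formula for the
torsion~\cite{Turaev02}, in the normalization of \cite[Appendix~A]{CGP}, is
therefore
\begin{equation}\label{eq:T}
 \CT(M,[\omega])=(-1)^{b_+}\frac{\nabla_L({\rm e}^{\pi\ii\mu})}{D({\rm e}^{\pi\ii\mu})}
 =(-1)^{b_+}\frac{\nabla_L(z)}{D(z)}.
\end{equation}
At level $2$ the link invariant is the Alexander--Conway function
\cite[Corollary~6.19]{BCGP}. In the present normalization this says
\begin{equation}\label{eq:level2}
 P_2(\alpha)=\ii^{1-E}\,\nabla_L\big(\ii^{1-\alpha_1},\dots,\ii^{1-\alpha_V}\big),
 \qquad \ii^u=\e(u/4).
\end{equation}

\subsection{$q$-series and the hypotheses}\label{sec:hyp}

Consider a formal series
\[
 W(x,q)=W_L(x^2,q)=\sum_{\ell\in\Z^V}W_\ell(q)\,x^\ell,\qquad W_\ell\in2^{-c}\Z((q)).
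\]
Let $W^t$ be the result of multiplying each $W_\ell$ by
$t^{|\ell_1|+\dots+|\ell_V|}$, and write
\[
 F^t(x,q)=D(x)W^t(x,q)=\sum_\ell F^t_\ell(q)\,x^\ell .
\]
Each $F^t_\ell$ is a polynomial in $t$, and each power of $t$ occurs for only
finitely many $\ell$. We omit the superscript when $t=1$. As in
\cite[Proposition~4.15]{CGP}, where this is used implicitly, the exponents of $F^t$ are
understood to have the parity that labels spin$^c$ structures:
\begin{equation}\label{eq:ell}
 \ell=2b+B(s-\varepsilon),\qquad b=b(\ell)\in\Z^V .
\end{equation}
(For the state sums defining $F_L$, see~\cite{PS}.) The surgery formula is
\begin{equation}\label{eq:Ws}
 W_{\fs(b,s)}(M;q)=(-1)^{b_+}\!\!\sum_{\ell\colon b(\ell)=b\text{ in }H}\!\!
 F_\ell(q)\,q^{d(\ell)},\qquad
 d(\ell)=\frac{3\sigma-\Tr B-B^{-1}[\ell]}4 .
\end{equation}
For $W_L=F_L$ it is the definition of $\widehat Z_{\fs(b,s)}$. The exponents
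$d(\ell)$ in one such sum are congruent modulo~$1$. So whenever the sum converges
formally, it lies in $2^{-c}q^\Delta\Z[[q]]$ for some $\Delta\in\Q$. The linear
combination in~\eqref{eq:main} is the value at $t=1$ of
\begin{equation}\label{eq:Z}
 Z(t,q)=(-1)^{b_+}\sum_\ell C_{b(\ell)}\,F^t_\ell(q)\,q^{d(\ell)} .
\end{equation}

Limits have the meaning given to them in \cite[Section~4.1]{CGP}. A limit in $q$
is radial and is taken separately in each coefficient of $t$ and $x$, with
$q^u\to\zeta^u$ as $q\to\zeta$. We write $W^t(x,\zeta)$ and $W^t(x,1)$ for the
limits of $W^t$. For a Laurent series in $t$ with complex coefficients,
$\lim_{t\to1}$ exists if the series expands a rational function regular at $t=1$,
and it is then the value of that function. This operation respects sums and
products.

The hypotheses are the following. Each includes the existence of the limits
occurring in it.
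\begin{itemize}
\item[(H1)] The equality
\[
 \lim_{t\to1}\frac{W^t(\xi^\alpha,\zeta)}{W^t(\xi^{r\alpha},1)}=P_r(\alpha)
\]
holds at the given level for $\alpha\in\CK$, and at level $2$ for $\alpha$ in a
dense open subset of $\R^V$.
\item[(H2)] $\nabla_L$ is not identically zero, and
$\lim_{t\to1}1/W^t(z,1)=\nabla_L(z)$.
\item[(H3)] Only finitely many $\ell$ contribute to~\eqref{eq:Z} below any given
power of $q$, and
\[
 \lim_{t\to1}\lim_{q\to\zeta}Z(t,q)=\lim_{q\to\zeta}Z(1,q).
\]
\end{itemize}
Theorem~4.18 of~\cite{CGP} assumes Conjectures~2.13$(a)$ and~2.14$(a)$ of that
paper for $W_L$, and a further condition~$(i)$. Hypotheses (H1) and (H2) are the
instances of those two conjectures that we need. Hypothesis (H3) is
condition~$(i)$; see Remark~\ref{rem:dictionary}. By (H3), the sum~\eqref{eq:Ws}
converges formally whenever $C_b\neq0$. The remaining $W_\fs$ do not
enter~\eqref{eq:main}, and we set any divergent ones equal to~$0$.

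\section{The relation between $\N_r$ and $\widehat Z$}\label{sec:relation}

\subsection{Gauss sums as mean values}

If a function $g$ on $\Z^N$ is invariant under a sublattice of finite index, we
denote its mean value by $\Av_n g(n)$.

\begin{Lemma}\label{lem:mean}
Let $S$ be an invertible symmetric rational $N\times N$ matrix of signature
$\sign S$, and let $y\in\Q^N$. Then
\[
 \Av_n\e\big(\tfrac12S[n+y]\big)=\e\big(\tfrac18\sign S\big)\,|\det S|^{1/2}\,
 \Av_a\e\big(-\tfrac12S^{-1}[a]-a^Ty\big).
\]
\end{Lemma}

\begin{proof}
Let $g(n)$ and $h(a)$ be the two functions being averaged. They are periodic
because $S$ and $y$ are rational. For $\delta>0$ put $\Omega=S+\ii\delta^2$, so
that $\Omega^{-1}=S^{-1}-\ii\delta^2(S\Omega)^{-1}$. Poisson summation for the
Gaussian $\e\big(\frac12\Omega[\,\cdot+y]\big)$ gives
\[
 \sum_{n\in\Z^N} g(n)\,{\rm e}^{-\pi|\delta(n+y)|^2}
 =\prod_j\big(\delta^2-\ii\lambda_j\big)^{-1/2}
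 \sum_{a\in\Z^N} h(a)\,{\rm e}^{-\pi(S\Omega)^{-1}[\delta a]},
\]
where the $\lambda_j$ are the eigenvalues of $S$ and the square roots are
principal. Multiply by $\delta^N$ and let $\delta\to0$. On each coset of a period
lattice, both sums become Riemann sums. Their integrands are dominated by a fixed
Gaussian, because $(S\Omega)^{-1}$ tends to the positive definite matrix $S^{-2}$.
The two rescaled sums therefore tend to
\[
 \Av g\cdot\int_{\R^N}{\rm e}^{-\pi|u|^2}du=\Av g,\qquad
 \Av h\cdot\int_{\R^N}{\rm e}^{-\pi S^{-2}[u]}du=|\det S|\Av h .
\]
The product over $j$ tends to $\e\big(\frac18\sign S\big)|\det S|^{-1/2}$.
\end{proof}

\begin{Proposition}\label{prop:key}
Put $\kappa=(-1)^{r(\sigma+E+1)}$. For $\ell=2b+B(s-\varepsilon)$ with $b\in\Z^V$,
\begin{equation}\label{eq:key}
 \sum_{\alpha\in\CK}w(\alpha)\,\xi^{\ell^T\alpha}=\kappa\,C_b\,\zeta^{d(\ell)} .
\end{equation}
\end{Proposition}

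\begin{proof}
Put $v=B^{-1}b+\mu/2$ and $y=v+\frac12\big(s+(r-2)\varepsilon\big)$. Then
$Bv\in\Z^V$, and
\[
 a^Tv\equiv\lk(a,b)+\omega(a)/2\pmod 1\qquad\text{for }a\in\Z^V .
\]
Write $\alpha=\mu+(r-1)\varepsilon+2n$, so that $n$ runs over a set of residues
modulo $r$. Completing the square gives
$\frac14B[\alpha]+\frac12\ell^T\alpha=B[n+y]-\frac14B^{-1}[\ell]$. Since $2By$ is
integral, $\e(B[n+y]/r)$ has period $r$ in $n$. By~\eqref{eq:w}, the left-hand
side of~\eqref{eq:key} is thus
\[
 A\,r^V G(y)\,\zeta^{d(\ell)},\qquad\text{where}\quad G(y)=\Av_n\e\big(B[n+y]/r\big).
\]
The mean $G(y)$ depends only on $y$ modulo $\Z^V$. We must show that
$Ar^VG(y)=\kappa C_b$.

\medskip\noindent\textbf{Even level.} Lemma~\ref{lem:mean} with $S=2B/r$ gives
\begin{equation}\label{eq:G}
 r^VG(y)=\e(\sigma/8)\,(2r)^{V/2}\,|H|^{1/2}
 \Av_a\e\Big(-\frac r4B^{-1}[a]-a^Ty\Big).
\end{equation}
The first two factors on the right make up $A^{-1}$. Since $y\equiv v+s/2$ and
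$r/2$ is odd, the function being averaged is the summand of~\eqref{eq:Ceven}.
Hence $Ar^VG(y)=C_b$.

\medskip\noindent\textbf{Odd level.} For $m\in\Z^V$ we have $-m/2\equiv rm/2$
modulo $\Z^V$, and
\[
 \tfrac1rB\big[n+v+\tfrac r2m\big]=\tfrac1rB[n+v]+m^TB(n+v)+\tfrac r4B[m].
\]
The middle term on the right is an integer, so
\begin{equation}\label{eq:shift}
 G(v-m/2)=\ii^{\eta B[m]}\,G(v).
\end{equation}
Solving for $G(v)$ and averaging over the redundant variable $m$, we get
\[
 G(v)=\Av_{n,m}\e\big(\tfrac12S[(n+v,m)]\big),\qquad
 \tfrac12S[(n,m)]:=\tfrac1rB[n-m/2]-\tfrac\eta4B[m].
\]
In the coordinates $(n-m/2,m)$, which differ from $(n,m)$ by a change of
determinant one, the matrix $S$ becomes $(2B/r)\oplus(-\eta B/2)$. If $(a,f)$ is
dual to $(n,m)$, the new dual coordinates are $(a,f+a/2)$. Thus
$\sign S=(1-\eta)\sigma$, $|\det S|^{1/2}=r^{-V/2}|H|$, and
\begin{align*}
 -\tfrac12S^{-1}[(a,f)]&=-\tfrac r4B^{-1}[a]+\eta B^{-1}[f+a/2]\\
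 &=-\tfrac{r-\eta}4B^{-1}[a]+\eta\,a^TB^{-1}f+\eta B^{-1}[f].
\end{align*}
So the mean on the right of Lemma~\ref{lem:mean}, for the shift $(v,0)$, is
$|H|^{-2}$ times the double sum in~\eqref{eq:Codd}. The lemma reads
\[
 G(v)=-\e\big((1-\eta)\sigma/8\big)\,r^{-V/2}\,\ii^{\eta R}\,C_b .
\]
Finally $y\equiv v-(s+\varepsilon)/2$. By \eqref{eq:shift}, \eqref{eq:w} and the
equality $\ii^{2-\eta}=\ii^\eta$,
\[
 Ar^VG(y)=-\ii^{\eta(\sigma+R+\Tr B+B[s+\varepsilon])}\,C_b .
\]
Now $R\equiv\sigma-B[s]\pmod4$, $\varepsilon^TBs\equiv\Tr B\pmod 2$ and
$B[\varepsilon]=\Tr B+2E$. Therefore
\begin{equation}\label{eq:congruence}
 \sigma+R+\Tr B+B[s+\varepsilon]\equiv2(\sigma+E)\pmod4,
\end{equation}
and $Ar^VG(y)=\kappa C_b$.
\end{proof}

\subsection{Rational homology spheres}

\begin{Lemma}\label{lem:parity}
If {\rm(H1)} and {\rm(H2)} hold, then $V+E$ is odd.
\end{Lemma}

\begin{proof}
At level $2$ the limits $q\to\pm1$ in (H1) are taken along the real axis, so the
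numbers $W_\ell(\pm1)$ are real. Hence $\overline{P_2(\alpha)}=P_2(-\alpha)$ for
generic real $\alpha$. On the other hand, \eqref{eq:level2} gives
\[
 \overline{P_2(\alpha)}
 =\ii^{E-1}\nabla_L\big(-\ii^{1+\alpha_1},\dots,-\ii^{1+\alpha_V}\big)
 =(-1)^{V+E-1}P_2(-\alpha).
\]
Since $\nabla_L\neq0$, these values are nonzero for generic $\alpha$.
\end{proof}

\begin{Theorem}[{\cite[Theorem~4.18]{CGP}}]\label{thm:main}
Let $M$ be a rational homology sphere, with $(M,\omega)$ presented as in
Section~$\ref{sec:surgery}$, and let $W_L$ satisfy {\rm(H1)--(H3)}. Then the
series $W_\fs(M;q)\in2^{-c}q^\Delta\Z[[q]]$ of~\eqref{eq:Ws}
satisfy~\eqref{eq:main}. In particular, if $F_L$ satisfies the hypotheses, then
\eqref{eq:main} holds with $W_\fs=\widehat Z_\fs$.
\end{Theorem}

\begin{proof}
Each power of $t$ in~\eqref{eq:Z} involves finitely many $\ell$, so the limit
$q\to\zeta$ can be taken term by term. Proposition~\ref{prop:key} then gives an
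equality of power series in $t$:
\begin{equation}\label{eq:limit}
 (-1)^{b_+}\lim_{q\to\zeta}Z(t,q)
 =\kappa\sum_{\alpha\in\CK}w(\alpha)\,D(\xi^\alpha)\,W^t(\xi^\alpha,\zeta).
\end{equation}
Divide by $D(z)W^t(z,1)$ and let $t\to1$. By (H1) and~\eqref{eq:N}, the right-hand
side becomes $\kappa\,\N_r(M,\omega)$. By (H2), (H3) and~\eqref{eq:T}, the
left-hand side becomes $\CT(M,[\omega])\lim_{q\to\zeta}Z(1,q)$. Since
$\sigma\equiv V\pmod2$, Lemma~\ref{lem:parity} gives $\kappa=1$.
\end{proof}

\begin{Remark}\label{rem:dictionary}
Condition $(i)$ of \cite[Theorem~4.18]{CGP} is (H3) with $Z$ replaced by a series
$\mathfrak L_\omega F^t$. By \cite[Definition~4.3]{CGP}, and with $y$ as in the
proof of Proposition~\ref{prop:key},
\[
 \mathfrak L_\omega x^\ell=q^{-B^{-1}[\ell]/4}\,
 \frac{\e(\sigma/8)(r/2)^{V/2}}{|H|^{1/2}}
 \sum_{a\in\Z^V/2B\Z^V}\e\Big(-\frac r4B^{-1}[a]-a^Ty\Big).
\]
The sum has $2^V|H|$ terms, and \eqref{eq:G} is valid at every level. So the
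coefficient of the power of $q$ is $r^VG(y)=\kappa C_b/A$, and
\[
 Z(t,q)=(-1)^{b_+}\kappa A\,q^{(3\sigma-\Tr B)/4}\,\mathfrak L_\omega F^t
\]
term by term. The two conditions are therefore equivalent.
\end{Remark}

\subsection{Extension to $b_1>0$}\label{sec:b1}

Now let $B$ have a kernel of rank $b_1$. We use the conventions of
\cite[Sections~2.6 and~4.2]{CGP}. Choose $U\in{\rm SL}(V,\Z)$ with
$UBU^T=B'\oplus0$ and $\det B'\neq0$. Write $U\ell=(\ell',\ell'')$, and likewise
for $b$. Write $(U^T)^{-1}\alpha=(\alpha',\alpha'')$, and likewise for $\mu$, $s$
and $\varepsilon$. Then $H$ is identified with $\Tor H\oplus\Z^{b_1}$, and
\eqref{eq:ell} becomes $\ell'=2b'+B'(s'-\varepsilon')$, $\ell''=2b''$. The exponent
in the surgery formula is now
\[
 d(\ell)=\frac{3\sigma-\Tr B-(B')^{-1}[\ell']}4+\sum_j|\varepsilon_j''|\,|b_j''| .
\]
Let $C'_{b'}$ be given by \eqref{eq:Ceven} or \eqref{eq:Codd} with $\Tor H$ in
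place of $H$, and put
\[
 C_b=\begin{cases} r^{b_1}\,\zeta^{(\mu'')^Tb''}\,C'_{b'},& 2b''\in r\Z^{b_1},\\
 0,&\text{otherwise}.\end{cases}
\]
For $b''=rm/\gcd(r,2)$ this is the coefficient $C^r_{\omega,b',m}$ of
\cite[Theorem~4.26]{CGP}. We read \eqref{eq:Ws}, \eqref{eq:Z} and (H1)--(H3) with
these $d(\ell)$ and $C_b$. The colors in $\CK$ may now be complex.

\begin{Theorem}\label{thm:b1}
If $W_L$ satisfies {\rm(H1)--(H3)}, then
\[
 \N_r(M,\omega)=(-1)^{rb_1}\,\CT(M,[\omega])\lim_{q\to\zeta}
 \sum_{b\in H}C_b\,W_{\fs(b,s)}(M;q).
\]
\end{Theorem}

\begin{proof}
We check that \eqref{eq:key} still holds. Since $B\alpha$ is integral, its summand
depends only on $\alpha$ modulo $2r\Z^V$. So we may sum over $\alpha'$ and
$\alpha''$ independently, using $B[\alpha]=B'[\alpha']$ and
$\ell^T\alpha=(\ell')^T\alpha'+2(b'')^T\alpha''$.

The sum over $\alpha'$, with the weight $w$, is computed by the proof of
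Proposition~\ref{prop:key} applied to the primed data. That proof uses the
particular value of $\varepsilon$ only in~\eqref{eq:congruence}, and this
congruence still applies because $B'[s'+\varepsilon']=B[s+\varepsilon]$. The
result is $\kappa\,C'_{b'}\,\zeta^{(3\sigma-\Tr B-(B')^{-1}[\ell'])/4}$.

The sum of $\zeta^{(b'')^T\alpha''}$ over $\alpha''$ is geometric. It vanishes
unless $2b''\in r\Z^{b_1}$. In that case every $\zeta^{b_j''}$ is $\pm1$, and the
sum is
\[
 r^{b_1}\zeta^{(\mu''+(r-1)\varepsilon'')^Tb''}
 =r^{b_1}\zeta^{(\mu'')^Tb''}\,\zeta^{\sum_j|\varepsilon''_j||b''_j|}.
\]
The product of the two sums is the right-hand side of~\eqref{eq:key}.

The proof of Theorem~\ref{thm:main} now applies. This time
$\sigma\equiv V-b_1\pmod2$, so Lemma~\ref{lem:parity}, which does not involve the
framings, gives $\kappa=(-1)^{rb_1}$.
\end{proof}

The operator $\mathfrak L_\omega$ of \cite[Definition~4.21]{CGP} differs from the
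one attached to $B'$ by the same factors that we inserted in $C_b$ and
$q^{d(\ell)}$. So Remark~\ref{rem:dictionary} again identifies (H3) with
condition~$(i)$.

\begin{Example}
The factor $(-1)^{rb_1}$, absent from \cite[Theorem~4.26]{CGP}, cannot be dropped.
Take the zero-framed unknot, so that $M=S^1\times S^2$, and let $r$ be odd. Then
$W=D$ satisfies the hypotheses, $F=x^2-2+x^{-2}$ and $\CT=D(z)^{-2}$.
By~\eqref{eq:N},
\[
 \N_r(M,\omega)=\CT\sum_{\alpha\in\CK}\big(\xi^\alpha-\xi^{-\alpha}\big)^2=-2r\,\CT .
\]
On the other side only $b=0$ contributes, and $C_0W_{\fs(0,s)}=(-r)(-2)=2r$.
\end{Example}

\appendix

\section{Radial limits for plumbed manifolds}\label{app:plumb}

For plumbings, Proposition~\ref{prop:key} gives~\eqref{eq:main} with no hypothesis
on the limits. We need the following version of the classical localization
principle for trigonometric series; compare \cite[Chapter~IX]{Zygmund}.

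\begin{Lemma}\label{lem:local}
Let $f=\sum_{\ell\in\Z^N}f_\ell x^\ell$ with $f_\ell=O\big((1+|\ell|)^\nu\big)$ for
some $\nu\ge0$. Suppose that $pf=1$ for a Laurent polynomial $p$, and that
$p(x_0)\neq0$ at a point $x_0$ of the unit torus. Then for every Schwartz function
$\varphi$ on $\R^N$ and every $y\in\R^N$,
\[
 \lim_{\delta\to0^+}\sum_\ell f_\ell\,x_0^\ell\,\varphi\big(\delta(\ell+y)\big)
 =\frac{\varphi(0)}{p(x_0)} .
\]
\end{Lemma}

\begin{proof}
By rescaling $x$, $p$ and $f$ we may assume that $x_0=(1,\dots,1)$ and $p(x_0)=1$.
Take an integer $k>N+\nu$ and write
\[
 f=\sum_{0\le j<k}(1-p)^j+(1-p)^kf .
\]
The first part is a Laurent polynomial with value $1$ at $x_0$, so its
contribution tends to $\varphi(0)$. If $(1-p)^k=\sum_mc_mx^m$, the second part
contributes
\[
 \sum_\ell f_\ell\sum_mc_m\,\varphi\big(\delta(\ell+y)+\delta m\big).
\]
Since $(1-p)^k$ vanishes to order at least $k$ at $x_0$, we have
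$\sum_mc_mh(m)=0$ for all polynomials $h$ of degree less than $k$. By Taylor's
formula the inner sum is $O\big(\delta^k(1+\delta|\ell|)^{-N-\nu-1}\big)$. The
total is $O(\delta^{k-N-\nu})$, which tends to $0$.
\end{proof}

Let $L$ be the link of a plumbing tree, and let $W$ be the rational function
$\prod_I\big(x_I-x_I^{-1}\big)^{1-\deg I}$. Since $L$ is a connected sum of Hopf
links, $\nabla_L=1/W$ and $P_r(\alpha)=W(\xi^\alpha)/W(\xi^{r\alpha})$; see
\cite[Section~2.2]{CGPM}. With $F=DW$, formulas \eqref{eq:N} and~\eqref{eq:T} give
\begin{equation}\label{eq:Nplumb}
 \N_r(M,\omega)=(-1)^{b_+}\CT(M,[\omega])\sum_{\alpha\in\CK}w(\alpha)F(\xi^\alpha).
\end{equation}
The series $\widehat Z_\fs$ is defined by~\eqref{eq:Ws}, with each factor of $F$
expanded as the half-sum of its Laurent series at $0$ and at
$\infty$~\cite{GPPV,GM}. The tree is \emph{weakly negative definite} if $B$ is
invertible and $B^{-1}$ is negative definite on the span of the vertices of degree
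at least~$3$.

\begin{Theorem}[cf.~\cite{MM}]
If the tree is weakly negative definite and no $\mu_I$ is an integer, then
\eqref{eq:main} holds with $W_\fs=\widehat Z_\fs$.
\end{Theorem}

\begin{proof}
Here $E=V-1$, so $\kappa=1$. At $q=\zeta{\rm e}^{-\delta^2}$,
Proposition~\ref{prop:key} gives
\[
 \sum_bC_b\widehat Z_{\fs(b,s)}(M;q)=(-1)^{b_+}\sum_{\alpha\in\CK}w(\alpha)
 \sum_\ell F_\ell\,\xi^{\ell^T\alpha}\,{\rm e}^{-\delta^2d(\ell)} .
\]
By~\eqref{eq:Nplumb}, it suffices to show that the inner sum tends to
$F(\xi^\alpha)$. Write $F=g/p$, where $g$ is the product of the factors with
$\deg I\leq2$ and $p=\prod_{\deg I\geq3}\big(x_I-x_I^{-1}\big)^{\deg I-2}$. The
chosen expansion $f$ of $1/p$ has coefficients of polynomial growth and satisfies
$pf=1$. Also $p(\xi^\alpha)\neq0$, since no $\alpha_I$ is an integer.

Fix one of the finitely many monomials of $g$. As a function of the remaining
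coordinates $n=(\ell_I)_{\deg I\geq3}$, the exponent $d(\ell)$ has the form
$Q[n+y]+\text{const}$ with $Q$ positive definite. In particular the sums converge
absolutely. Apply Lemma~\ref{lem:local} with $\varphi(u)={\rm e}^{-Q[u]}$, and sum
over the monomials of $g$.
\end{proof}

Weakly negative definite trees present the same manifolds as negative definite
ones~\cite{HNS,Pope}, so the manifolds covered here are those of~\cite{MM}.

\end{document}
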